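\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title[A short proof of the $\psi$-mixing criterion]{Stationary determinantal processes: a short proof of the $\psi$-mixing criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fan, Liao and Qiu on the $\psi$-mixing of stationary determinantal processes on $\Z$. The lower and the upper bound for the mixing coefficient are both read off from one application of Taylor's formula to a log-determinant, and the upper bound comes out slightly sharper. As a by-product, the $L^q$-dimensions of these processes exist for every symbol and every real $q>1$, as conjectured by the same authors.
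\end{abstract}

\subjclass[2020]{Primary 60G55, 37A25; Secondary 60G10.}
\keywords{determinantal processes, $\psi$-mixing, log-determinant, $L^q$-dimensions}

\maketitle

\section{Introduction}

\subsection{Stationary determinantal point processes}

Fix a Borel function $f$ from $\T=\R/\Z$ to $[0,1]$. For a finite set $\Lambda\subset\Z$, put
\[
K_\Lambda:=\big[\widehat f(i-j)\big]_{i,j\in\Lambda},
\qquad\text{where}\quad \widehat f(n)=\int_0^1 f(x)e^{-2\pi \mathrm{i} nx}\,dx .
\]
The determinantal measure with symbol $f$ is the shift-invariant probability measure $\mu_f$ on $\{0,1\}^\Z$ whose coordinates $(\xi_n)_{n\in\Z}$ satisfy
\begin{equation}\label{def-dpp}
\E\prod_{i\in\Lambda}\xi_i=\det K_\Lambda\qquad\text{for all finite }\Lambda\subset\Z .
\end{equation}
See Lyons and Steif \cite{LS} or Shirai and Takahashi \cite{ST} for its construction. We write $\mathcal F_\Lambda$ for the sigma-algebra generated by the $\xi_i$ with $i\in\Lambda$.

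\subsection{The $\psi$-mixing property}

For an integer $\ell\ge1$, let
\begin{equation}\label{def-psi}
\psi(\ell):=\sup\left|\frac{\mu_f(A\cap B)}{\mu_f(A)\mu_f(B)}-1\right|,
\end{equation}
where $A\in\mathcal F_{(-\infty,0]}$ and $B\in\mathcal F_{[\ell,\infty)}$ range over the events of positive measure. The measure $\mu_f$ is called \emph{$\psi$-mixing} when $\psi(\ell)\to0$. We compare $\psi(\ell)$ with
\begin{equation}\label{def-h}
h(\ell):=\sum_{i\le0}\sum_{j\ge\ell}|\widehat f(j-i)|^2=\sum_{n\ge\ell}(n-\ell+1)|\widehat f(n)|^2\in[0,\infty].
\end{equation}
Membership of $f$ in $H^{1/2}(\T)$ means that $\sum_{n\in\Z}|n||\widehat f(n)|^2<\infty$. Since $|\widehat f(-n)|=|\widehat f(n)|$, and $n/\ell\le n-\ell+1\le n$ for $n\ge \ell$, we have $h(\ell)\to0$ if $f\in H^{1/2}(\T)$, and $h\equiv\infty$ otherwise.

The following is the main theorem of Fan, Liao and Qiu \cite[Theorem 1.2]{FLQ}, in a slightly sharper form.

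\begin{theorem}\label{thm-psi}
Let $f:\T\to[0,1]$ be a Borel function.
\begin{enumerate}
\item[(i)] For all $\ell\ge1$,
\[
\psi(\ell)\ge 1-e^{-h(\ell)} .
\]
Hence $\mu_f$ can be $\psi$-mixing only if $f\in H^{1/2}(\T)$.
\item[(ii)] If $\tau\le f\le1-\tau$ for some $\tau>0$, then for all $\ell\ge1$,
\[
\psi(\ell)\le e^{h(\ell)/\tau^2}-1 .
\]
Hence, for such $f$, the measure $\mu_f$ is $\psi$-mixing if $f\in H^{1/2}(\T)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-compare}
The bounds in \cite{FLQ} are expressed through $r(\ell):=\sum_{n\ge\ell+1}n|\widehat f(n)|^2$. As $r(\ell)/(\ell+1)\le h(\ell+1)\le r(\ell)$ and $e^s-1\le se^s$, parts (i) and (ii) give, respectively,
\[
\psi(\ell)\ge\psi(\ell+1)\ge1-\exp\Big(-\frac{r(\ell)}{\ell+1}\Big),
\qquad
\psi(\ell+1)\le\frac{r(\ell)}{\tau^2}\exp\Big(\frac{r(\ell)}{\tau^2}\Big).
\]
The first is the lower bound of \cite{FLQ}. The second is their upper bound, improved by a factor $e$.

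In \cite{FLQ} the upper bound is printed with $\psi(\ell)$ on the left. This is a slip of one unit in the index: the proof there treats blocks with $\ell$ sites between them, which corresponds to $\psi(\ell+1)$ in \eqref{def-psi}. The correction is necessary, since for $f(x)=\frac12+\frac14\cos(2\pi\ell x)$ one has $r(\ell)=0$ but $\operatorname{Cov}(\xi_0,\xi_\ell)=-1/64$.
\end{remark}

As noted in \cite{FLQ}, the sufficient condition in (ii) is implicit in \cite{ST}. The proof in \cite{FLQ} uses a Schur complement to write the ratio in \eqref{def-psi}, for cylinders, as $\det(\Id-H)$, and then splits into two arguments. The upper bound rests on trace-norm inequalities and a perturbation bound for determinants from Simon \cite{Simon}. The lower bound rests on a chain of operator-order inequalities. Bufetov's recent correlation estimates for multiplicative functionals \cite{Buf} also start by writing a ratio as a single determinant.

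Our proof needs none of these tools. We multiply the entries of the kernel that join the two blocks by $t\in[0,1]$ and expand the logarithm of the determinant to second order in $t$. The first-order term vanishes. The remainder is minus the sum of the squared moduli of those entries, times an average of numbers $1/(\lambda\lambda')$, where $\lambda,\lambda'$ are eigenvalues of one Hermitian matrix. Part (i) follows because $0<\lambda\le1$ for the word $11\cdots1$, and part (ii) because $|\lambda|\ge\tau$ for every word.

We keep three things from \cite{FLQ}: the reduction to cylinders, the test word $11\cdots1$, and the argument for $|\lambda|\ge\tau$. Interpolating between a matrix and its block-diagonal part is a familiar device in Gaussian cluster expansions \cite{GJ}. Differentiating $\log\det$ along a line is the textbook proof of its concavity \cite[Section 3.1.5]{BV}, and such derivatives are used to study determinantal likelihoods in \cite{BMRU}.

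\subsection{$L^q$-dimensions}

Let $\mu_f^+$ be the law of $(\xi_n)_{n\ge0}$, and give $\{0,1\}^\N$ the metric $d(x,y)=2^{-\min\{n\ge0\,:\,x_n\ne y_n\}}$. For $q>1$, the $L^q$-dimension of $\mu_f^+$ is
\[
\dim_q\mu_f^+:=\lim_{\rho\to0}\frac{\log\int\mu_f^+(B(x,\rho))^{q-1}\,d\mu_f^+(x)}{(q-1)\log\rho},
\]
provided the limit exists. Existence is proved in \cite[Theorem 1.5]{FLQ} when $q$ is an integer and either $f\le\frac12$ or $f\ge\frac12$. The general case is conjectured in \cite[Remark 1.6]{FLQ}, where a proof for real analytic symbols bounded away from $0$ and $1$ is announced. The estimate behind Theorem \ref{thm-psi} settles the general case.

\begin{theorem}\label{thm-dim}
The dimension $\dim_q\mu_f^+$ exists for all Borel $f:\T\to[0,1]$ and all real $q>1$.
\end{theorem}

Theorem \ref{thm-psi} is proved in Sections \ref{sec-prelim} and \ref{sec-psi}. Section \ref{sec-dim} is needed only for Theorem \ref{thm-dim}.

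\section{Preliminaries}\label{sec-prelim}

\subsection{The matrices $K_\Lambda$}

Let $\Lambda\subset\Z$ be finite. The matrix $K_\Lambda$ is Hermitian, and
\begin{equation}\label{quad}
\langle K_\Lambda v,v\rangle=\int_0^1 f(x)\Big|\sum_{j\in\Lambda}v_je^{2\pi \mathrm{i} jx}\Big|^2dx,\qquad v\in\C^\Lambda .
\end{equation}
So its eigenvalues lie in $[\inf f,\sup f]$. They are strictly positive unless $f=0$ almost everywhere, because a non-zero trigonometric polynomial has finitely many zeros.

Write $D(u)$ for the diagonal matrix with diagonal $u\in\R^\Lambda$. Then
\begin{equation}\label{moment}
\E\prod_{i\in\Lambda}(\xi_i+u_i)=\det\big(K_\Lambda+D(u)\big),
\end{equation}
since by \eqref{def-dpp} both sides expand to $\sum_{J\subset\Lambda}\det K_J\prod_{i\in\Lambda\setminus J}u_i$. For a word $\epsilon\in\{0,1\}^\Lambda$, let $[\epsilon]$ be the cylinder $\{\xi_i=\epsilon_i\text{ for all }i\in\Lambda\}$. With $u=\epsilon-1$, the product in \eqref{moment} is the indicator of $[\epsilon]$ up to a fixed sign. This gives the known formula (cf.\ \cite[(2.1)]{ST})
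\begin{equation}\label{cyl}
\mu_f([\epsilon])=\big|\det\big(K_\Lambda+D(\epsilon-1)\big)\big| .
\end{equation}

\subsection{A mean value formula for determinants}

\begin{lemma}\label{lem-mvt}
Let
\[
M(t)=\begin{bmatrix}P&tC\\ tC^*&Q\end{bmatrix}
\]
be Hermitian and invertible for all $t\in[0,1]$. Then there is $t\in(0,1)$ such that
\begin{equation}\label{mvt}
\log\frac{|\det M(1)|}{|\det P|\,|\det Q|}=-\sum_{a,b}\frac{w_{ab}}{\lambda_a\lambda_b},
\end{equation}
where the $\lambda_a$ are the eigenvalues of $M(t)$ and the $w_{ab}$ are non-negative numbers with sum $\sum_{i,j}|C_{ij}|^2$.
\end{lemma}

\begin{proof}
Put $E=M(1)-M(0)$ and $\varphi(t)=\log|\det M(t)|$. Then
\[
\varphi'(t)=\tr\big(M(t)^{-1}E\big),\qquad \varphi''(t)=-\tr\big(M(t)^{-1}E\,M(t)^{-1}E\big).
\]
The diagonal blocks of $M(0)^{-1}E$ are zero, so $\varphi'(0)=0$. By Taylor's formula, the left side of \eqref{mvt}, which is $\varphi(1)-\varphi(0)$, equals $\frac12\varphi''(t)$ for some $t\in(0,1)$. Computing the trace in an orthonormal eigenbasis $(e_a)$ of $M(t)$ gives \eqref{mvt} with $w_{ab}=\frac12|\langle Ee_a,e_b\rangle|^2$. These numbers add up to $\frac12\tr E^2=\sum_{i,j}|C_{ij}|^2$.
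\end{proof}

\section{The $\psi$-mixing property}\label{sec-psi}

\subsection{Two finite blocks}

Let $I,J\subset\Z$ be finite, non-empty and disjoint. For a word $\epsilon\in\{0,1\}^{I\cup J}$, set
\[
R(\epsilon):=\frac{\mu_f([\epsilon])}{\mu_f([\epsilon|_I])\,\mu_f([\epsilon|_J])},
\qquad
s(I,J):=\sum_{i\in I}\sum_{j\in J}|\widehat f(j-i)|^2 .
\]

\begin{proposition}\label{prop-blocks}
In each of the following cases the denominator of $R(\epsilon)$ is positive.
\begin{enumerate}
\item[(i)] If $f$ is not almost everywhere zero and $\epsilon\equiv1$, then $\log R(\epsilon)\le-s(I,J)$.
\item[(ii)] If $0<\tau\le f\le1-\tau$ and $\epsilon$ is arbitrary, then $|\log R(\epsilon)|\le s(I,J)/\tau^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $t\in[0,1]$, let
\[
K(t)=tK_{I\cup J}+(1-t)(K_I\oplus K_J),\qquad M(t)=K(t)+D(\epsilon-1).
\]
Then $M(t)$ has the block form in Lemma \ref{lem-mvt}, with $\sum_{i,j}|C_{ij}|^2=s(I,J)$. By \eqref{cyl}, the numerator and the denominator of $R(\epsilon)$ are $|\det M(1)|$ and $|\det M(0)|$. So, once $M(t)$ is known to be invertible for all $t\in[0,1]$, the left side of \eqref{mvt} is $\log R(\epsilon)$. It remains to locate the eigenvalues.

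(i) By \eqref{quad}, the eigenvalues of $K_{I\cup J}$ and of $K_I\oplus K_J$ lie in $(0,1]$. The same is then true of their convex combination $K(t)=M(t)$. Thus $1/(\lambda_a\lambda_b)\ge1$ in \eqref{mvt}.

(ii) For the same reason, the eigenvalues of $K(t)$ lie in $[\tau,1-\tau]$. The diagonal entries of $D(\epsilon-\frac12)$ are $\pm\frac12$, so for every vector $v$,
\[
\|M(t)v\|\ge\big\|D(\epsilon-\tfrac12)v\big\|-\big\|K(t)v-\tfrac12v\big\|\ge\tfrac12\|v\|-(\tfrac12-\tau)\|v\|=\tau\|v\| .
\]
Thus $M(t)$ is invertible and $1/|\lambda_a\lambda_b|\le1/\tau^2$ in \eqref{mvt}.
\end{proof}

\subsection{Proof of Theorem \ref{thm-psi}}

Take $I=\{-N,\dots,0\}$ and $J=\{\ell,\dots,\ell+N\}$. By \eqref{def-h}, $s(I,J)$ increases to $h(\ell)$ as $N\to\infty$.

(i) If $f=0$ almost everywhere, then $h\equiv0$ and there is nothing to prove. Otherwise Proposition \ref{prop-blocks}(i) gives $\psi(\ell)\ge1-e^{-s(I,J)}$, and we let $N\to\infty$. If $\mu_f$ is $\psi$-mixing, then $\psi(\ell)<1$ for some $\ell$. Hence $h(\ell)<\infty$, that is, $f\in H^{1/2}(\T)$.

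(ii) We may assume that $c:=h(\ell)/\tau^2$ is finite. By Proposition \ref{prop-blocks}(ii),
\[
e^{-c}\mu_f(A)\mu_f(B)\le\mu_f(A\cap B)\le e^{c}\mu_f(A)\mu_f(B)
\]
for all cylinders $A$ on $I$ and $B$ on $J$. These inequalities extend to all $A\in\mathcal F_I$ and $B\in\mathcal F_J$ by summation. Since $N$ is arbitrary, they extend to all $A\in\mathcal F_{(-\infty,0]}$ and $B\in\mathcal F_{[\ell,\infty)}$ by approximation in measure. Therefore $\psi(\ell)\le\max(e^c-1,\,1-e^{-c})=e^c-1$. If $f\in H^{1/2}(\T)$, then $h(\ell)\to0$ and so $\psi(\ell)\to0$. \qed

\section{$L^q$-dimensions of stationary determinantal measures}\label{sec-dim}

Fix $q>1$. Identify $\{0,1\}^N$ with the set of words on $\{0,\dots,N-1\}$, and put
\[
a_N(f):=\log\sum_{\epsilon\in\{0,1\}^N}\mu_f([\epsilon])^q\in\big[-(q-1)N\log2,\ 0\big],\qquad a_0(f):=0 .
\]
For $2^{-N}\le\rho<2^{-N+1}$, the closed balls of radius $\rho$ are the cylinders of length $N$. So Theorem \ref{thm-dim} amounts to the convergence of $a_N(f)/N$.

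\begin{proof}[Proof of Theorem \ref{thm-dim}]
\emph{Step 1: symbols with $0<\tau\le f\le1-\tau$.} Write $a_N=a_N(f)$, and take $I=\{0,\dots,m-1\}$ and $J=\{m,\dots,m+N-1\}$. At most $\min(n,N)$ pairs in $I\times J$ have difference $n$, so
\[
s(I,J)\le c_N:=\sum_{n\ge1}\min(n,N)\,|\widehat f(n)|^2 .
\]
Since $\sum_n|\widehat f(n)|^2\le1$, dominated convergence gives $c_N/N\to0$. By Proposition \ref{prop-blocks}(ii) and stationarity,
\[
a_{m+N}\le a_m+a_N+q\tau^{-2}c_N\qquad(m\ge0,\ N\ge1).
\]
We now argue as in Fekete's lemma. Iteration gives $a_n\le\lfloor n/N\rfloor(a_N+q\tau^{-2}c_N)$, whence
\[
\limsup_{n\to\infty}\frac{a_n}{n}\le\frac{a_N}{N}+\frac{q}{\tau^2}\cdot\frac{c_N}{N}.
\]
Taking the lower limit in $N$ shows that $a_N/N$ converges.

\emph{Step 2: arbitrary symbols.} Let $0<\tau<\frac12$ and $f_\tau=\tau+(1-2\tau)f$, so that Step 1 applies to $f_\tau$. Flip each $\xi_n$ independently with probability $\tau$, and call the result $\eta_n$. By \eqref{moment},
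\[
\E\prod_{i\in\Lambda}\eta_i=\E\prod_{i\in\Lambda}\big(\tau+(1-2\tau)\xi_i\big)=\det\big(\tau\,\Id+(1-2\tau)K_\Lambda\big).
\]
Hence $(\eta_n)$ has law $\mu_{f_\tau}$. On words of length $N$, this means that
\[
\mu_{f_\tau}([\epsilon])=\sum_{\epsilon'}p(\epsilon,\epsilon')\,\mu_f([\epsilon'])
\]
for a doubly stochastic matrix $p$ with diagonal entries $(1-\tau)^N$. Keeping only the diagonal term, and using Jensen's inequality in the other direction, we obtain
\[
(1-\tau)^{qN}\mu_f([\epsilon])^q\le\mu_{f_\tau}([\epsilon])^q\le\sum_{\epsilon'}p(\epsilon,\epsilon')\,\mu_f([\epsilon'])^q .
\]
Summation over $\epsilon$ gives
\[
0\le\frac{a_N(f)}N-\frac{a_N(f_\tau)}N\le-q\log(1-\tau)\qquad\text{for all }N\ge1 .
\]
Letting $\tau\to0$, we see that $(a_N(f)/N)_{N\ge1}$ is a uniform limit of convergent sequences. It therefore converges.
\end{proof}

\begin{remark}
In \cite[Section 5]{FLQ}, the growth rate of the longest common substring of two typical sequences is deduced from a theorem of Barros, Liao and Rousseau \cite[Theorem 7]{BLR}. The hypothesis that $f\le\frac12$ or $f\ge\frac12$ serves there only to ensure that $\dim_2\mu_f^+$ exists. By Theorem \ref{thm-dim}, that application holds whenever $f\in H^{1/2+\varepsilon}(\T)$ and $\tau\le f\le1-\tau$ for some $\varepsilon,\tau>0$.
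\end{remark}

\end{document}
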